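\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\title{On the Hamilton-Jacobi-Bellman Equation in Economic Dynamics: A Short Proof of Hosoya's Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
For the one-sector optimal growth model, Hosoya gave conditions under which optimal paths exist exactly when the value function is a classical solution to the Hamilton-Jacobi-Bellman equation, and showed that the equation then has no other concave increasing classical solution. We give a short proof of these theorems under the original assumptions. Its only tools beyond calculus are elementary properties of concave functions of one variable and Peano's existence theorem. The main step subtracts the equation at one capital stock from the equation at another, which shows that every feedback path stays in a compact interval.
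\end{abstract}

\section{Introduction}
Macroeconomists who work in continuous time routinely replace an optimization problem by its Hamilton-Jacobi-Bellman equation (HJB equation), and read the optimal policy off a solution to that equation. This practice needs justification. The standard theory, as in Ch.3 of Bardi and Capuzzo-Dolcetta (2008), is built for bounded payoffs, whereas the logarithmic utility function is unbounded in both directions.

Hosoya (2022) showed that the practice can fail even in the Ramsey-Cass-Koopmans model (Proposition 1 below), and then proved three positive results.\footnote{Our Proposition 1 and Theorems 1-3 are Hosoya's results, numbered as in the revised version of that paper.} If an optimal path with continuous consumption starts from every capital stock, then the value function is a classical solution to the HJB equation (Theorem 1). Under two further conditions, the converse is true and an optimal path is generated by the feedback rule (Theorem 2), and the value function is the only concave increasing classical solution (Theorem 3).

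The original proofs are long. For Theorem 1, differentiability of the value function is taken from Benveniste and Scheinkman (1979). For Theorems 2 and 3, capital is bounded from above by the path with no consumption. This calls for a comparison lemma for differential equations, a global existence proof for that path, and growth estimates along it. Capital is bounded from below by a second-order argument, which uses Alexandrov's theorem and a mean value theorem for subdifferentials. Hosoya (2023, 2024) treats more general models, using viscosity solutions together with the same comparison method and growth condition. Rinc\'on-Zapatero and Santos (2012) prove differentiability in a general class of concave models without assuming interior optimal paths.

Our aim is to prove the three theorems without any of these tools. Two observations suffice. First, we test a supporting line of the value function along two paths: a straight path that arrives at the point of support, and an optimal path that leaves it. This gives the HJB equation and differentiability together, even if optimal consumption is zero. Second, we write the HJB equation at two capital stocks with the same consumption, and subtract. This shows that net saving is positive at small stocks and negative at large ones. Hence feedback paths stay in a compact interval, and optimality and uniqueness follow from one integration.

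Both observations have precedents. The use of backward paths to obtain the equation at every subgradient comes from the theory of semicontinuous solutions of Barron and Jensen (1990) and Frankowska (1993). Ruling out a kink because the Hamiltonian would be constant on the subdifferential is also a known device; see Theorem 5.1 of Xu and Yi (2014) and Proposition 3 of Hosoya (2023). For smooth value functions, economists find the sign of saving by differentiating the HJB equation, as in the proof of Proposition 1 of Achdou et al. (2022), and Hosoya's second-order argument is a rigorous form of this computation. We replace it by an inequality between finite differences, which bounds capital on both sides at once. The concavity argument and the verification argument are standard, and appear in Hosoya (2022) as well.

Section 2 sets up the model and revisits Hosoya's counterexample. Section 3 describes the method. Section 4 states the three theorems, together with a supplement which the same method yields, and Section 5 concludes. The theorems are proved in the appendix.

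\section{Model and Example}
Write $\mathbb{R}_+=[0,\infty[$ and $\mathbb{R}_{++}=]0,\infty[$. The model consists of a discount rate $\rho$, a utility function $u$, and a net production function $f$, on which assumptions are made in Section 4. A {\bf path} on a time interval is a pair $(k(t),c(t))$ of nonnegative functions such that $k(t)$ is locally absolutely continuous, $c(t)$ is locally integrable, and $\dot{k}(t)=f(k(t))-c(t)$ almost everywhere. Put
\[J_T(c)=\int_0^Te^{-\rho t}u(c(t))dt,\qquad J(c)=\int_0^{\infty}e^{-\rho t}u(c(t))dt.\]
A path on $\mathbb{R}_+$ is {\bf admissible} if its payoff $J(c)$ is defined in $[-\infty,+\infty]$. For $k>0$, let $A_k$ consist of the admissible paths with $k(0)=k$. The problem and its {\bf value function} are given by
\begin{equation}\label{PROBLEM}
\bar{V}(k)=\sup\{J(c)\,|\,(k(t),c(t))\in A_k\}.
\end{equation}
A {\bf solution} to (\ref{PROBLEM}) is a path $(k^*(t),c^*(t))\in A_k$ with $J(c^*)=\bar{V}(k)\in\mathbb{R}$. With the notation
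\[h(x,p,c)=u(c)+p(f(x)-c),\qquad H(x,p)=\sup_{c\ge 0}h(x,p,c),\]
the HJB equation reads
\begin{equation}\label{HJB}
H(k,V'(k))=\rho V(k).
\end{equation}
A {\bf classical solution} is a $C^1$ function $V:\mathbb{R}_{++}\to\mathbb{R}$ that satisfies (\ref{HJB}) at all $k>0$. Hosoya's example shows that (\ref{PROBLEM}) and (\ref{HJB}) need not agree.\footnote{Viscosity solutions are defined in subsection A.2. They occur only in this example.}

\vspace{12pt}
\noindent
{\bf Proposition 1}. Let $\rho>0$, $u(c)=c$, and $f(k)=\sqrt{k}$. Then $\bar{V}$ is finite and concave, and (\ref{HJB}) has infinitely many classical solutions but no concave viscosity solution.

\vspace{12pt}
\noindent
{\bf Proof}. Constant paths give $\bar{V}\ge 0$. The data satisfy Assumptions R, U, F and condition (ii) of Section 4, so $\bar{V}$ is finite by Lemma 2 and concave by Lemma 1 of the appendix.

Here $H(k,p)=p\sqrt{k}$ for $p\ge 1$, and $H(k,p)=+\infty$ for $p<1$. If $A\ge 1/(2\rho^2)$, then $V(k)=Ae^{2\rho\sqrt{k}}$ satisfies $V'(k)=\rho V(k)/\sqrt{k}\ge 2\rho^2A\ge 1$, so it is a classical solution.

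If $V$ were a concave viscosity solution, then at each point $k$ of differentiability we would have $V'(k)\ge 1$ and
\[\rho V(1)\le \rho V(k)+\rho V'(k)(1-k)=V'(k)[\sqrt{k}+\rho(1-k)].\]
The right-hand side tends to $-\infty$ as $k\to\infty$ through such points, which is absurd. $\blacksquare$

\section{Discussion}
We pass between the problem and the equation through one identity. Take a path on $[0,T]$ and a function $\varphi$ that is $C^1$ on a neighborhood of $k([0,T])$. Integrating the derivative of $e^{-\rho t}\varphi(k(t))$ gives\footnote{A concave $u$ lies below an affine function, so both sides are defined in $[-\infty,+\infty[$.}
\begin{equation}\label{ID}
\begin{split}
&J_T(c)+e^{-\rho T}\varphi(k(T))-\varphi(k(0))\\
&\qquad=\int_0^Te^{-\rho t}\big[h(k(t),\varphi'(k(t)),c(t))-\rho\varphi(k(t))\big]dt.
\end{split}
\end{equation}

To go from the problem to the equation, we would like to put $\varphi=\bar{V}$, but $\bar{V}$ is not yet known to be differentiable. We use instead a line that lies above $\bar{V}$ and touches it at $k$. Then the left-hand side of (\ref{ID}) is nonpositive for a path that ends at $k$, and nonnegative for an optimal path that starts at $k$. Letting $T\downarrow 0$ yields the two halves of (\ref{HJB}).

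To go from the equation to the problem, we take for $\varphi$ a classical solution $V$ and let $T\to\infty$. The difficulty is that the feedback path might approach $0$ or $\infty$, where $V$ may be unbounded. If everything were smooth, differentiating (\ref{HJB}) would give
\[(\rho-f'(x))V'(x)=V''(x)s(x),\]
where $s(x)$ is net saving under the feedback rule. For a concave increasing $V$, capital would therefore rise where $f'>\rho$ and fall where $f'<\rho$. This is only motivation, since $f'$ and $V''$ need not exist. Inequality (\ref{KEY}) in the appendix gives the same conclusion without them.

\section{Equivalence and Uniqueness Results}
The following assumptions are in force from now on. The words `increasing' and `decreasing' are used in the strict sense.

\vspace{12pt}
\noindent
{\bf Assumption R}. The discount rate $\rho$ is positive.

\vspace{12pt}
\noindent
{\bf Assumption U}. The function $u:\mathbb{R}_+\to\mathbb{R}\cup\{-\infty\}$ is increasing, concave, and continuous, and its restriction to $\mathbb{R}_{++}$ is $C^1$.

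\vspace{12pt}
\noindent
{\bf Assumption F}. The function $f:\mathbb{R}_+\to\mathbb{R}$ is concave and continuous, with $f(0)=0$.

\vspace{12pt}
Two more conditions are imposed only where we say so.
\begin{enumerate}[(i)]
\item $u'$ is a decreasing map of $\mathbb{R}_{++}$ onto itself.
\item $D_+f(k_1)>\rho>p_2>0$ for some $k_1,k_2>0$ and some $p_2\in\partial f(k_2)$.\footnote{See subsection A.1 for this notation.}
\end{enumerate}

\noindent
{\bf Theorem 1}. If (\ref{PROBLEM}) has a solution with continuous consumption for each $k>0$, then $\bar{V}$ is a classical solution to (\ref{HJB}).

\vspace{12pt}
The converse comes with a formula for the optimal path.

\vspace{12pt}
\noindent
{\bf Theorem 2}. Assume (i) and (ii), and let $\bar{V}$ be a classical solution to (\ref{HJB}). Then for each $k>0$, the equation
\begin{equation}\label{SOL}
\dot{k}(t)=f(k(t))-(u')^{-1}(\bar{V}'(k(t))),\quad k(0)=k
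\end{equation}
has a solution on $\mathbb{R}_+$. Any such solution $k^*(t)$, paired with $c^*(t)=(u')^{-1}(\bar{V}'(k^*(t)))$, solves (\ref{PROBLEM}).

\vspace{12pt}
\noindent
{\bf Theorem 3}. Assume (i), (ii), and the hypothesis of Theorem 1. Then (\ref{HJB}) has exactly one concave increasing classical solution, namely $\bar{V}$.

\vspace{12pt}
Strict monotonicity is needed in Theorem 3: if $u$ is bounded from above, then the constant $(\sup u)/\rho$ also solves (\ref{HJB}). We check at the end of subsection C.3 that this is the only exception among concave nondecreasing functions.

The same method shows that under (i) and (ii), the remaining hypotheses of Theorems 2 and 3 are always met. This supplement is not used in the proofs of Theorems 1-3. It is close to Proposition 3 of Hosoya (2023), which obtains a classical solution in a broader model when $\bar{V}$ is assumed to be finite.

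\vspace{12pt}
\noindent
{\bf Theorem 4}. Assume (i) and (ii). Then $\bar{V}$ is a classical solution to (\ref{HJB}), and (\ref{PROBLEM}) has a solution with continuous consumption for each $k>0$.

\section{Conclusion}
We derived Hosoya's theorems from the identity (\ref{ID}) and the inequality (\ref{KEY}). The first, applied to supporting lines, gives the HJB equation and differentiability. The second confines feedback paths to a compact interval, so that no growth estimate is needed. This confinement depends on condition (ii) and on there being a single capital good. It does not cover models with unbounded growth, for which we refer to Hosoya (2023, 2024), or models with stochastic shocks.

\appendix
\section{Preliminary}
\subsection{Concave Functions and Differential Equations}
A concave function $G:\mathbb{R}_{++}\to\mathbb{R}$ has finite right and left derivatives $D_+G\le D_-G$, and $D_-G(y)\le D_+G(x)$ for $x<y$. The slopes of the lines that lie above $G$ and touch it at $x$ form the interval $\partial G(x)=[D_+G(x),D_-G(x)]$. This interval is a single point for all but countably many $x$, and if it is a single point for all $x$, then $G$ is $C^1$. See Sections 23-25 of Rockafellar (1970).

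We use Peano's theorem in the following form; see Ch.2 of Hartman (1964). If $s:\mathbb{R}_{++}\to\mathbb{R}$ is continuous and $k>0$, then $\dot{k}(t)=s(k(t)),\ k(0)=k$ has a $C^1$ solution that cannot be extended further forward in time. If this solution stays in a compact subset of $\mathbb{R}_{++}$, then it is defined on all of $\mathbb{R}_+$.

\subsection{Viscosity Solutions}
A continuous $V:\mathbb{R}_{++}\to\mathbb{R}$ is a {\bf viscosity solution} to (\ref{HJB}) if $H(k,\varphi'(k))\le\rho V(k)$ whenever a $C^1$ function $\varphi$ locally touches $V$ from below at $k$, and the reverse inequality holds whenever $\varphi$ touches from above. Such a $V$ satisfies (\ref{HJB}) wherever it is differentiable, because at such a point it can be touched from either side by a $C^1$ function. See Section 1 of Ch.2 of Bardi and Capuzzo-Dolcetta (2008).

\section{Proof of Theorem 1}
\subsection{Preparation}
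{\bf Lemma 1}. Let $\bar{V}$ be finite. Then $\bar{V}$ is concave, and the following hold for paths with $k(0),k(T)>0$.
\begin{enumerate}[(a)]
\item For a path on $[0,T]$ with $J_T(c)$ finite, $J_T(c)+e^{-\rho T}\bar{V}(k(T))\le\bar{V}(k(0))$.
\item For an admissible path with $J(c)$ finite, $J(c)\le J_T(c)+e^{-\rho T}\bar{V}(k(T))$.
\end{enumerate}

\noindent
{\bf Proof}. As $\bar{V}$ is finite, we may restrict (\ref{PROBLEM}) to paths with finite payoff. For (a), continue the given path by any such path in $A_{k(T)}$, and take the supremum. For (b), note that $(k(T+t),c(T+t))\in A_{k(T)}$.

For concavity, take admissible paths $(x_i(t),c_i(t))$, $i=0,1$, with finite payoffs, and $\lambda\in\,]0,1[$. Put $x=(1-\lambda)x_0+\lambda x_1$ and $c=f(x)-\dot{x}$. Concavity of $f$ gives $c\ge(1-\lambda)c_0+\lambda c_1$, and hence $u(c)\ge(1-\lambda)u(c_0)+\lambda u(c_1)$, almost everywhere. So $(x(t),c(t))$ is admissible and $J(c)\ge(1-\lambda)J(c_0)+\lambda J(c_1)$. Now take suprema. $\blacksquare$

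\subsection{Proof of Theorem 1}
By hypothesis $\bar{V}$ is finite, so it is concave. Fix $k>0$ and a solution $(k^*(t),c^*(t))\in A_k$ with $c^*(t)$ continuous, and put $c_0=c^*(0)$. Take any $p\in\partial\bar{V}(k)$ and let
\[\ell(x)=\bar{V}(k)+p(x-k),\]
so that $\ell\ge\bar{V}$, with equality at $k$. We apply (\ref{ID}) with $\varphi=\ell$ to two paths.

First, fix $\bar{c}>0$, put $v=f(k)-\bar{c}$, and define
\[k(t)=k+(t-T)v,\quad c(t)=f(k(t))-v\quad(0\le t\le T).\]
This pair tends uniformly to $(k,\bar{c})$ as $T\downarrow 0$, so for small $T$ it is a path with positive values. It ends at $k$, so the left-hand side of (\ref{ID}) is at most $\bar{V}(k(0))-\ell(k(0))\le 0$ by Lemma 1(a). Dividing by $T$ and letting $T\downarrow 0$ gives $h(k,p,\bar{c})\le\rho\bar{V}(k)$. This extends to $\bar{c}=0$ by continuity, and thus
\begin{equation}\label{SUB}
H(k,p)\le\rho\bar{V}(k).
\end{equation}

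Second, take the optimal path, with $T$ so small that $k^*(T)>0$. By Lemma 1(b), the left-hand side of (\ref{ID}) is at least $J(c^*)-\bar{V}(k)=0$. The same limit gives $h(k,p,c_0)\ge\rho\bar{V}(k)$. Together with (\ref{SUB}), this yields
\begin{equation}\label{EQ}
u(c_0)+p(f(k)-c_0)=H(k,p)=\rho\bar{V}(k).
\end{equation}

It remains to see that (\ref{EQ}) determines $p$. If $c_0\neq f(k)$, we can solve for $p$. If $c_0=f(k)>0$, then $c_0$ is an interior maximizer of $h(k,p,\cdot)$, so $p=u'(c_0)$. If $c_0=f(k)=0$, then $\bar{V}(k)=u(0)/\rho$, which is a lower bound for every payoff. In this case $\ell(k)\le\bar{V}(x)\le\ell(x)$ for all $x>0$, so $p=0$.

Hence $\partial\bar{V}(k)$ is a single point for every $k>0$. So $\bar{V}$ is $C^1$, and (\ref{EQ}) is the HJB equation. $\blacksquare$

\section{Proofs of Theorems 2 and 3}
\subsection{Positivity of the Marginal Value}
We first bound $f$ by a line of slope $\rho$, as Hosoya (2022) does in the proof of Proposition 1.

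\vspace{12pt}
\noindent
{\bf Lemma 2}. Assume (ii) and let $k>0$. Then $\rho\bar{V}(k)\le u(\rho k+f(k_2))<\sup u$. In particular, $H(k,p)\le\rho\bar{V}(k)$ implies $p>0$.

\vspace{12pt}
\noindent
{\bf Proof}. For $x\ge 0$ we have $f(x)\le f(k_2)+p_2(x-k_2)\le f(k_2)+\rho x$, and so $f(k_2)\ge f(0)=0$. Put $m=\rho k+f(k_2)>0$, $q=u'(m)>0$, and $\varphi(x)=u(m)/\rho+q(x-k)$. By concavity of $u$, for all $x,c\ge 0$,
\[h(x,q,c)\le u(m)+q(f(x)-m)\le\rho\varphi(x).\]
Since $\varphi(k(T))\ge\varphi(0)$, (\ref{ID}) gives $J_T(c)\le\varphi(k)-e^{-\rho T}\varphi(0)$ for every path in $A_k$. Letting $T\to\infty$ gives $\bar{V}(k)\le u(m)/\rho$. The last claim follows because $H(k,p)\ge\sup u$ for $p\le 0$. $\blacksquare$

\subsection{Confinement of the Feedback Path}
{\bf Lemma 3}. Assume (i) and (ii), and let $V$ be a concave classical solution to (\ref{HJB}) with $V'>0$. Put
\[\gamma(x)=(u')^{-1}(V'(x)),\qquad s(x)=f(x)-\gamma(x).\]
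For each $k>0$, the equation $\dot{k}(t)=s(k(t)),\ k(0)=k$ has a solution on $\mathbb{R}_+$. Any such solution, paired with $c(t)=\gamma(k(t))$, belongs to $A_k$, and
\[V(k)=J(c)\le W(k)\]
for every classical solution $W$ to (\ref{HJB}).

\vspace{12pt}
\noindent
{\bf Proof}. By (i), $\gamma$ is positive and continuous, and $\gamma(x)$ maximizes $h(x,V'(x),\cdot)$. So for $x,y>0$, (\ref{HJB}) gives
\begin{align*}
\rho V(x)&=u(\gamma(x))+V'(x)(f(x)-\gamma(x)),\\
\rho V(y)&\ge u(\gamma(x))+V'(y)(f(y)-\gamma(x)).
\end{align*}
Subtracting, we obtain
\begin{equation}\label{KEY}
\rho[V(y)-V(x)]\ge V'(y)[f(y)-f(x)]+[V'(y)-V'(x)]s(x).
\end{equation}
If $s(x)\le 0$, then the last term is nonnegative for $y>x$, because $V$ is concave. Drop it, divide by $y-x$, let $y\downarrow x$, and cancel $V'(x)$. The result is $D_+f(x)\le\rho$. If $s(x)\ge 0$, then the last term is nonnegative for $y<x$, and the same steps with $y\uparrow x$ give $D_-f(x)\ge\rho$. By (ii), therefore,
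\[s(x)>0\ \mbox{ for }x<k_1,\qquad s(x)<0\ \mbox{ for }x>k_2.\]

Choose $0<a<\min\{k,k_1\}$ and $b>\max\{k,k_2\}$. A solution starting at $k$ cannot reach $a$, since at the first time it did so we would have $\dot{k}(t)\le 0<s(a)$. Likewise it cannot reach $b$. So all solutions stay in $[a,b]$, and Peano's theorem provides one on $\mathbb{R}_+$.

Along any such solution, $u(c(t))$, $V(k(t))$, and $W(k(t))$ are bounded. In particular, the path is admissible. The integrand in (\ref{ID}) is zero for $\varphi=V$ and nonpositive for $\varphi=W$. Letting $T\to\infty$ gives $J(c)=V(k)$ and $J(c)\le W(k)$. $\blacksquare$

\subsection{Completion of the Proofs}
{\bf Proof of Theorem 2}. Being a classical solution, $\bar{V}$ is finite. It is concave by Lemma 1, and $\bar{V}'>0$ by Lemma 2. Lemma 3 with $V=\bar{V}$ shows that (\ref{SOL}) has a solution on $\mathbb{R}_+$, and that any such solution gives a path in $A_k$ with $J(c^*)=\bar{V}(k)$. $\blacksquare$

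\vspace{12pt}
\noindent
{\bf Proof of Theorem 3}. By Theorem 1, $\bar{V}$ is a classical solution, and as above it is concave with $\bar{V}'>0$. If $V$ is any concave increasing classical solution, then $V'(x)\ge V(x+1)-V(x)>0$. Lemma 3 applies to both functions, and gives $V\le\bar{V}$ and $\bar{V}\le V$. $\blacksquare$

\vspace{12pt}
\noindent
{\bf Remark}. Under (i), every nonconstant concave nondecreasing classical solution $V$ has $V'>0$, and so is covered by Theorem 3. Otherwise $V'$ has a least zero $z>0$, and $\rho V(z)=H(z,0)=\sup u$. For $x<z$, with $\gamma$ and $s$ defined as in Lemma 3,
\[\rho V(x)-V'(x)s(x)=u(\gamma(x))\le\rho V(z)\le\rho V(x)+\rho V'(x)(z-x).\]
Thus $\gamma(x)\le f(x)+\rho(z-x)$, whereas $\gamma(x)\to\infty$ as $x\uparrow z$.

\section{Proof of Theorem 4}
Fix $k>0$ and put $a=\min\{k,k_1\}$, so that $f(a)>0$. For $M>\max_{[a,k]}|f|$, the path with $k(t)=\max\{k-Mt,a\}$ has consumption bounded and bounded away from zero. This and Lemma 2 show that $\bar{V}$ is finite, and hence concave.

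Take $p\in\partial\bar{V}(k)$, and let $\ell$ be as in subsection B.2. The proof of (\ref{SUB}) used only the finiteness of $\bar{V}$. So (\ref{SUB}) holds, and $p>0$ by Lemma 2. Suppose that (\ref{SUB}) is strict. We use the usual test function argument from the theory of viscosity solutions. By (i), $H(x,q)=h(x,q,(u')^{-1}(q))$ is continuous on $\mathbb{R}_{++}^2$. So for small $r\in\,]0,k[$, the function $\varphi(x)=\ell(x)+(x-k)^2-r^2$ satisfies
\[H(x,\varphi'(x))\le\rho\varphi(x)\ \mbox{ for }|x-k|\le r,\qquad \varphi(k\pm r)\ge\bar{V}(k\pm r).\]
Take a path in $A_k$ with finite payoff. If it first reaches $k\pm r$ at time $T$, then Lemma 1(b) and (\ref{ID}) give
\[J(c)\le J_T(c)+e^{-\rho T}\varphi(k(T))\le\varphi(k).\]
If it never does, then letting $T\to\infty$ in (\ref{ID}) again gives $J(c)\le\varphi(k)$. Thus $\bar{V}(k)\le\varphi(k)=\bar{V}(k)-r^2$, which is absurd.

Hence $H(k,p)=\rho\bar{V}(k)$ for all $p\in\partial\bar{V}(k)$. If $p$ is interior to this interval, then the affine function $q\mapsto h(k,q,(u')^{-1}(p))$ attains its maximum over the interval at $p$, and so $(u')^{-1}(p)=f(k)$. At most one $p$ satisfies this equation, so the interval is a single point. Therefore $\bar{V}$ is a classical solution, and Theorem 2 supplies a solution to (\ref{PROBLEM}) with continuous consumption. $\blacksquare$

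\section*{References}

\begin{description}
\item{[1]} Achdou, Y., Han, J., Lasry, J.-M., Lions, P.-L., Moll, B., 2022. Income and Wealth Distribution in Macroeconomics: A Continuous-Time Approach. Rev. Econ. Stud. 89, 45-86, and online appendix.

\item{[2]} Bardi, M., Capuzzo-Dolcetta, I., 2008. Optimal Control and Viscosity Solutions of Hamilton-Jacobi-Bellman Equations. Birkh\"auser, Boston.

\item{[3]} Barron, E. N., Jensen, R., 1990. Semicontinuous Viscosity Solutions for Hamilton-Jacobi Equations with Convex Hamiltonians. Commun. Partial Differ. Equations 15, 1713-1742.

\item{[4]} Benveniste, L. M., Scheinkman, J. A., 1979. On the Differentiability of the Value Function in Dynamic Models of Economics. Econometrica 47, 727-732.

\item{[5]} Frankowska, H., 1993. Lower Semicontinuous Solutions of Hamilton-Jacobi-Bellman Equations. SIAM J. Control Optim. 31, 257-272.

\item{[6]} Hartman, P., 1964. Ordinary Differential Equations. Wiley, New York.

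\item{[7]} Hosoya, Y., 2022. On the Fragility of the Basis on the Hamilton-Jacobi-Bellman Equation in Economic Dynamics. arXiv:2203.10595.

\item{[8]} Hosoya, Y., 2023. On the Basis of the Hamilton-Jacobi-Bellman Equation in Economic Dynamics. Physica D 446, 133684. arXiv:2102.07431.

\item{[9]} Hosoya, Y., 2024. The Hamilton-Jacobi-Bellman Equation in Economic Dynamics with a Non-Smooth Fiscal Policy. arXiv:2405.16643.

\item{[10]} Rinc\'on-Zapatero, J. P., Santos, M. S., 2012. Differentiability of the Value Function in Continuous-Time Economic Models. J. Math. Anal. Appl. 394, 305-323.

\item{[11]} Rockafellar, R. T., 1970. Convex Analysis. Princeton University Press, Princeton.

\item{[12]} Xu, Z. Q., Yi, F., 2014. An Optimal Consumption-Investment Model with Constraint on Consumption. arXiv:1404.7698.
\end{description}

\end{document}
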